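\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\sym}{\operatorname{sym}}

\title{An exact quantum Galilei group for quantum reference frame transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum groups and quantum reference frames both replace the parameters of a symmetry transformation by noncommuting operators. For the Galilei group the two constructions are known to agree in one space dimension and at first order in a deformation parameter. An all-order description, valid for every state of the frame, has been conjectured.

Here, we give an exact correspondence in any number of space dimensions. We classify the isotropic Poisson--Lie structures with commuting time and orientation on the centrally extended Galilei group, including its time-reversing component. On that component the translation and boost parameters are canonically conjugate. After quantisation, every irreducible realisation of it is a quantum particle whose inverse mass is the deformation parameter. The T-matrix is unitary, obeys the Galilei composition law exactly, and maps the position and velocity of a second particle to their values relative to the first, for all states and masses. Its exponents generate the dynamical algebra of quantum reference frames with no truncation. We also compute to all orders the T-matrix for which the conjecture was originally made. It cannot produce two noncommuting relative observables, and it has the new transformation as a limit.
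\end{abstract}

\tableofcontents

\section{Introduction}

A body of finite mass cannot have a sharp position and a sharp velocity at once. If it is used as a reference frame, the translation and the boost that lead to its point of view have parameters that do not commute. This is one of the basic features of quantum reference frames (QRFs)~\cite{AK,Angelo,GCB}, and its consequences for frames made of a single particle are still being worked out~\cite{Garmier,Mattei}. Noncommuting parameters are also what distinguishes a quantum group from a Lie group~\cite{CP}. One may therefore ask whether the position and velocity of a quantum particle are the coordinates of a quantum Galilei group.

In the approach of Giacomini, Castro-Ruiz and Brukner~\cite{GCB}, a particle $B$ is translated and boosted to the frame of a particle $A$ by
\begin{equation}\label{UPUK}
U_P=e^{i\,x_A\cdot p_B}\ ,\qquad U_K=e^{i\,\frac{p_A}{m_A}\cdot K_B}\ ,
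\end{equation}
where $K_B$ is the boost generator of $B$. These operators belong to a Lie group with a seven-dimensional Lie algebra $\mathcal D(7)$~\cite{BGG}. Ballesteros, Fernandez-Silvestre, Giacomini and Gubitosi~\cite{BFGG} compared them with the T-matrix, or quantum exponential map~\cite{FG}, of the (1+1) quantum Galilei group in which $[a,v]=i\alpha v$. They realised the boost parameter as $v=\phi\,e^{\alpha p_A}$, with an auxiliary velocity $\phi$, and set $\alpha=1/(m_A\phi)$. At first order in $\alpha$, and after a shift of $p_A$, the exponents of their T-matrix generate $\mathcal D(7)$. They conjectured that the untruncated T-matrix describes frames in arbitrary states, and they left the (2+1) and (3+1) cases open. A (1+1) Poincar\'e T-matrix that contracts to theirs has since been constructed~\cite{BFG}, in a paper that still records the all-order statement as a conjecture.

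There is a simple obstacle to an exact result. A particle has $[x_A,p_A/m_A]=i/m_A$. In a Hopf algebra no commutator can be a nonzero multiple of the unit, because the counit annihilates commutators. This argument, however, only concerns the component of the group that contains the identity. So do the Lie bialgebra classifications~\cite{Opanowicz,BCH} on which Ref.~\cite{BFGG} relies.

We show that the obstacle disappears when time reversal is included. Let $\epsilon=\pm1$ be the coordinate that records the direction of time, and let $\theta$ be the central parameter. In $d$ space dimensions, the relations
\begin{equation}\label{intro}
[a_i,v_j]=iz\,\frac{1-\epsilon}{2}\,\delta_{ij}\ ,\qquad
[a_i,\theta]=\frac{iz}{2}\,a_i\ ,\qquad
[v_i,\theta]=\frac{iz}{2}\,\epsilon\,v_i
\end{equation}
are compatible with the undeformed Galilei group law. For $\epsilon=-1$ they are solved exactly by $a=x_A$ and $v=p_A/m_A$, with $z=1/m_A$. The corresponding T-matrix contains the operators~\eqref{UPUK} as factors and implements
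\begin{equation}\label{goal}
x_B\ \longmapsto\ x_B-x_A\ ,\qquad v_B\ \longmapsto\ v_B-v_A
\end{equation}
on the whole Hilbert space. No expansion, auxiliary velocity or momentum shift is needed.

Several ingredients are known. The $\epsilon=+1$ part of~\eqref{intro} is, up to conventions, the deformed Galilei group of Kosi\'nski and Ma\'slanka~\cite{KM}. Its algebra of generators is the standard deformation of Refs.~\cite{AP,BCH}, which contains the quantum Heisenberg algebra~\cite{CGST}. On that part $a$ and $v$ commute, so it fails the selection criteria of Ref.~\cite{BFGG}. The unitary that implements~\eqref{goal} is the textbook change to centre-of-mass and relative variables, which has long been used for QRFs~\cite{AK,Angelo}. Our contributions are the extension of the quantum group to $\epsilon=-1$, the classification that selects it, the identification of its T-matrix with that unitary, and the all-order analysis of the T-matrix of Ref.~\cite{BFGG}.

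Sections~\ref{sec:group} and~\ref{sec:QRF} fix the notation for the Galilei group and for QRFs. In Section~\ref{sec:QG} we classify the Poisson--Lie structures and quantise them. Section~\ref{sec:exact} contains the exact correspondence. In Section~\ref{sec:alpha} we obtain the T-matrix of Ref.~\cite{BFGG} in closed form and show that it cannot give~\eqref{goal}, whatever variables are used for each particle. Section~\ref{sec:end} discusses what remains open. The Hopf algebra axioms and the composition law are proved in the Appendix. We omit hats on operators, and we set $\hbar$, as well as the second quantisation constant $\kappa$ of Ref.~\cite{BFGG}, equal to one.

\section{The extended Galilei group with time reversal in $(d+1)$ dimensions}\label{sec:group}

Let $d\geq1$. An element of the full extended Galilei group $G$ is labelled by a central parameter $\theta$, a time translation $b$, a space translation $a\in\mathbb R^d$, a boost $v\in\mathbb R^d$, a matrix $R\in O(d)$ and a sign $\epsilon$. The product $g''=g'g$ is
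\begin{equation}\label{law}
\begin{aligned}
\theta''&=\theta'+\epsilon'\theta+v'\cdot R'a+\tfrac12\epsilon'v'^2b\ , &\qquad b''&=b'+\epsilon'b\ ,\\
a''&=a'+R'a+\epsilon'v'b\ , & R''&=R'R\ ,\\
v''&=v'+\epsilon'R'v\ , & \epsilon''&=\epsilon'\epsilon\ .
\end{aligned}
\end{equation}
We write $G_\pm$ for the subsets $\epsilon=\pm1$. On $G_+$ this is the usual law~\cite{LL}. The subgroup $N\subset G_+$ with $R=1$ is, for $d=1$, the group used in Ref.~\cite{BFGG}. The element $\Theta$ with $\epsilon=-1$, $R=1$ and all other coordinates zero acts by conjugation as
\begin{equation}\label{Tconj}
(\theta,b,a,v)\longmapsto(-\theta,-b,a,-v)\ .
\end{equation}

A particle of mass $m$ carries the representation of $G_+$ on $L^2(\mathbb R^d)$ given by
\begin{equation}\label{classical}
e^{i\theta m}\,e^{ibP_0}\,e^{ia\cdot P}\,e^{iv\cdot K}\,U(R)\ ,\qquad
P_0=\frac{p^2}{2m}\ ,\quad P=p\ ,\quad K=-mx\ ,
\end{equation}
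where $(U(R)\psi)(x)=\psi(R^{-1}x)$. To represent all of $G$ by linear unitary operators, one takes two copies of $L^2(\mathbb R^d)$, with masses $m$ and $-m$, and lets $\Theta$ exchange them. For $g\in G_+$, the block of $g\Theta$ that goes from the second copy to the first is again~\eqref{classical}.

Thus $G_-$ provides a second labelling of the ordinary Galilei transformations of a particle, in which the input and the output are kept in separate copies of its Hilbert space. This is how $G_-$ will be used below. Wigner's antiunitary time reversal plays no role.

\section{Galilean quantum reference frames in $d$ dimensions}\label{sec:QRF}

Consider two particles with masses $m_A,m_B>0$ and canonical variables $(x_A,p_A)$ and $(x_B,p_B)$. We use the notation
\begin{equation}
\mu=\frac{m_B}{m_A}\ ,\qquad m_r=\frac{m_Am_B}{m_A+m_B}\ ,\qquad \sym(XY)=\tfrac12(XY+YX)\ .
\end{equation}
With scalar products in place of products, the generators of $\mathcal D(7)$ in Ref.~\cite{BGG} are
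\begin{equation}\label{D7}
\begin{gathered}
P_{AB}=x_A\cdot p_B\ ,\qquad K_{AB}=-\mu\,p_A\cdot x_B\ ,\qquad T_{AB}=p_A\cdot p_B\ ,\\
Q_I=\frac{p_I^2}{2m_I}\ ,\qquad D_I=\sym(x_I\cdot p_I)\ ,\qquad I=A,B\ ,
\end{gathered}
\end{equation}
and $U_P=e^{iP_{AB}}$, $U_K=e^{iK_{AB}}$. We evaluate the boost $K_B=tp_B-m_Bx_B$ at $t=0$. Another value of $t$ adds $tT_{AB}/m_A$ to $K_{AB}$ and leaves the span of~\eqref{D7} unchanged.

That span consists of the combinations of $\sym(x_I\cdot p_J)$ and $p_I\cdot p_J$. It is closed under commutators, with structure constants independent of $d$. We will need three of the relations:
\begin{equation}\label{D7comm}
[P_{AB},K_{AB}]=i\mu(D_A-D_B)\ ,\qquad
[K_{AB},Q_B]=-\frac{i}{m_A}T_{AB}\ ,\qquad
[K_{AB},T_{AB}]=-2im_BQ_A\ .
\end{equation}
We will also need the nontrivial actions on the canonical variables,
\begin{equation}\label{actions}
\begin{aligned}
U_P^\dagger x_BU_P&=x_B-x_A\ , & U_P^\dagger p_AU_P&=p_A+p_B\ ,\\
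U_K^\dagger x_AU_K&=x_A+\mu x_B\ , & U_K^\dagger p_BU_K&=p_B-\mu p_A\ ,\\
e^{-isD_I}x_Ie^{isD_I}&=e^{-s}x_I\ ,\qquad & e^{-isD_I}p_Ie^{isD_I}&=e^{s}p_I\ .
\end{aligned}
\end{equation}

\section{Quantum Galilei groups with time reversal}\label{sec:QG}

As in Ref.~\cite{BFGG}, we select the quantum group through its semiclassical limit and then quantise.

\subsection{The semiclassical problem: isotropic Poisson--Lie structures}\label{sec:PL}

A Poisson bivector $\Pi$ on a Lie group is Poisson--Lie if it is multiplicative, that is, if $\Pi(g'g)=L_{g'*}\Pi(g)+R_{g*}\Pi(g')$. Equivalently, the coordinates of $g'g$ obey the same brackets as those of $g$ and of $g'$, when the latter two sets Poisson-commute with each other. We impose two conditions.
\begin{itemize}
\item[(i)] The functions $b$ and $R_{ij}$ Poisson-commute with all functions. For $b$ this is the commuting-time condition of Ref.~\cite{BFGG}. For $R$ it reflects the fact that a point particle carries no quantum orientation.
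\item[(ii)] $\Pi$ vanishes on the subgroup $O(d)$. By multiplicativity, this says that $\Pi$ is invariant under left and right multiplication by rotations and reflections. We call such a structure isotropic.
\end{itemize}
Both conditions can be solved completely, with the following result.

\emph{On $G_+$, every Poisson--Lie structure satisfying (i) and (ii) has $\{a_i,v_j\}=0$. On $G$, the Poisson--Lie structures satisfying (i) and (ii) are exactly}
\begin{equation}\label{PL}
\{a_i,v_j\}=z\,\frac{1-\epsilon}{2}\,\delta_{ij}\ ,\qquad
\{a_i,\theta\}=\frac z2\,a_i+\beta v_i\ ,\qquad
\{v_i,\theta\}=\frac z2\,\epsilon\,v_i\ ,
\end{equation}
\emph{with $z,\beta\in\mathbb R$ and all other brackets of coordinates equal to zero.}

To prove this, we start on $G_+$. By (ii), the brackets among $\theta,a,v$ do not depend on $R$ and transform as $O(d)$ tensors, so it suffices to find them on $N$. Call a smooth function $f$ on $N$ additive if $f''=f'+f$, where $f''$, $f'$ and $f$ denote its values at $g'g$, $g'$ and $g$. Such a function vanishes on the commutator subgroup $b=v=0$, and hence is linear in $(b,v)$. Since $-1\in O(d)$, an additive vector is a multiple of $v_i$, and an additive rank-two tensor is a multiple of $b\,\delta_{ij}$.

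We now apply~\eqref{law} to one bracket at a time. The tensor $\{v_i,v_j\}$ is additive and antisymmetric, so it vanishes. It follows that $\{a_i,v_j\}$ is additive, so $\{a_i,v_j\}=c\,b\,\delta_{ij}$ for a constant $c$. Then $\{a_i,a_j\}$ is additive too, and vanishes. For $V_i=\{v_i,\theta\}$ and $A_i=\{a_i,\theta\}$, multiplicativity becomes
\begin{equation}\label{cocycle}
V''=V'+V-c\,b\,v'\ ,\qquad A''=A'+A+b\,V'+c\,b'(a+b\,v')\ .
\end{equation}
The first equation says that $V+ca$ is additive, so $V=-ca+kv$ for a constant $k$.

Apply the second equation to a pure time translation $b_0$ and a pure space translation $a_0$. The inhomogeneous term is $c\,b_0a_0$ in one order and $-c\,b_0a_0$ in the other. The two elements commute, so $c=0$. Finally, $A-ka$ is additive. We conclude that on $G_+$
\begin{equation}\label{even}
\{a_i,v_j\}=0\ ,\qquad \{a_i,\theta\}=k\,a_i+\beta v_i\ ,\qquad \{v_i,\theta\}=k\,v_i\ .
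\end{equation}
This proves the first claim. Note that the Jacobi identity was not used.

Next, let $\Pi_{z,\beta}$ be the bivector~\eqref{PL}. It is shown in the Appendix to be Poisson--Lie, and it clearly satisfies (i) and (ii). Let $\Pi$ be any solution on $G$. Since $\Theta$ commutes with $O(d)$, the value $\Pi(\Theta)$ is an invariant tensor. By (i), its only possible component is $\{a_i,v_j\}(\Theta)=z\,\delta_{ij}$, which defines $z$.

The difference $\Pi-\Pi_{z,0}$ is multiplicative and satisfies (i) and (ii), so it has the form~\eqref{even} on $G_+$. It also vanishes at $\Theta$, and is therefore invariant under left and right multiplication by $\Theta$. Invariance of $\{v_i,\theta\}=kv_i$ under~\eqref{Tconj} gives $k=0$. Right multiplication by $\Theta$ changes only $\epsilon$, so the same brackets hold on $G_-$. Hence $\Pi=\Pi_{z,\beta}$, which completes the proof.

The bracket $\{a,v\}=\alpha v$ of Ref.~\cite{BFGG} is not invariant under reflections, and the first claim shows that it has no isotropic substitute on $G_+$ in any dimension. On $G$, by contrast, asking only that $\{a,v\}$ not vanish identically forces it to be canonical on $G_-$. The ratio $\beta/z$ is a time, and $\beta$ is the analogue of the parameter $\beta_1$ that is discarded in Ref.~\cite{BFGG}. A free particle supplies no time scale, so we set $\beta=0$.

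In terms of right- and left-invariant bivector fields, $\Pi_{z,0}=r^R-r^L$ with $r=\frac z2\sum_iP_i\wedge K_i$. Time reversal changes the sign of $r$. When $G_-$ is identified with $G_+$, the difference therefore becomes the sum $r^R+r^L$, a bracket of the type introduced by Semenov-Tian-Shansky~\cite{STS}. This is the origin of the constant in~\eqref{PL}.

\subsection{A quantum Galilei group with canonical parameters}

For $z>0$, let $\mathcal O_z$ be the unital $*$-algebra with Hermitian generators $\theta,b,a_i,v_i,R_{ij},\epsilon$ and the following relations. The elements $b$, $R_{ij}$ and $\epsilon$ are central, with $R^TR=RR^T=1$ and $\epsilon^2=1$. The $a_i$ commute among themselves, and so do the $v_i$. The remaining commutators are~\eqref{intro}. Define the coproduct by~\eqref{law}, with primed generators in the first tensor factor and unprimed ones in the second.

\emph{With this coproduct $\mathcal O_z$ is a Hopf $*$-algebra. It has the same basis of ordered monomials as the algebra of polynomial functions on $G$.} The proof is in the Appendix. The element $(1-\epsilon)/2$ is a central projection annihilated by the counit, which is how $\mathcal O_z$ avoids the obstacle described in the Introduction.

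To obtain unitary operators we need the relations in integrated form. By a \emph{realisation} of $\mathcal O_z$ we mean numerical values of $b$, $R$ and $\epsilon$, together with self-adjoint operators $\theta,a_i,v_i$ on a Hilbert space. We require that $a$ and $v$ obey their commutation relations in Weyl form, and that for all real $s$
\begin{equation}\label{integrated}
e^{-is\theta}a\,e^{is\theta}=e^{-zs/2}a\ ,\qquad
e^{-is\theta}v\,e^{is\theta}=e^{-\epsilon zs/2}v\ .
\end{equation}

\section{Exact relation between QRF and quantum Galilei transformations}\label{sec:exact}

\subsection{Phase-space realisation}

We begin with the parameters. \emph{Every irreducible realisation with $\epsilon=-1$ is unitarily equivalent to}
\begin{equation}\label{frame}
a=x_A\ ,\qquad v=\frac{p_A}{m_A}\ ,\qquad \theta=\frac{D_A}{2m_A}+\vartheta\ ,\qquad m_A=\frac1z\ ,
\end{equation}
\emph{acting on $L^2(\mathbb R^d)$, with $\vartheta\in\mathbb R$.}

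Indeed, $[a_i,v_j]=iz\delta_{ij}$. By the Stone--von Neumann theorem, $a=x_A$ and $v=zp_A$ on the first factor of a space $L^2(\mathbb R^d)\otimes\mathcal K$. Equations~\eqref{actions} and~\eqref{integrated} show that $e^{-iszD_A/2}e^{is\theta}$ commutes with all Weyl operators. It is therefore a one-parameter unitary group $e^{is\vartheta}$ acting on $\mathcal K$ alone, and irreducibility gives $\mathcal K=\mathbb C$. The relation between the deformation parameter and the mass of the frame is thus a consequence of the algebra.

We turn to the generators. Let $\Sigma$ be the generator paired with $\theta$, and put
\begin{equation}\label{M}
M(\sigma)=\frac{1-e^{-z\sigma}}{z}\ .
\end{equation}
For $\sigma\neq0$, let $\Hs_\sigma$ be a copy of $L^2(\mathbb R^d)$ on which
\begin{equation}\label{gens}
\Sigma=\sigma\ ,\qquad P_0=\frac{p_B^2}{2M(\sigma)}\ ,\qquad P=p_B\ ,\qquad K=-M(\sigma)\,x_B\ .
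\end{equation}
These operators satisfy $[K_i,P_0]=-iP_i$ and $[K_i,P_j]=-i\delta_{ij}M(\Sigma)$, the relations of the standard deformation~\cite{BCH}. On $\Hs_\sigma\oplus\Hs_{-\sigma}$ we represent time reversal by the operator $\Theta$ with blocks
\begin{equation}\label{Theta}
e^{-iz\sigma D_B}:\Hs_{-\sigma}\to\Hs_{\sigma}\ ,\qquad
e^{iz\sigma D_B}:\Hs_{\sigma}\to\Hs_{-\sigma}\ .
\end{equation}
It is unitary, squares to one and commutes with $U(R)$.

For any realisation of $\mathcal O_z$, the T-matrix in this representation is the unitary operator
\begin{equation}\label{Tmatrix}
\T=e^{i\theta\otimes\Sigma}\;e^{ib\otimes P_0}\;e^{i\sum_ja_j\otimes P_j}\;e^{i\sum_jv_j\otimes K_j}\;U(R)\;\Theta^{(1-\epsilon)/2}\ .
\end{equation}
Setting $z=0$ gives back the representation of Section~\ref{sec:group}. The name is justified by the defining property of a T-matrix, $(\Delta\otimes\mathrm{id})\T=\T_{13}\T_{23}$, which holds here as an identity between unitary operators.

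\emph{Given any two realisations of $\mathcal O_z$, primed and unprimed, the group law~\eqref{law} defines a third realisation on the tensor product of their Hilbert spaces, and}
\begin{equation}\label{composition}
\T'\,\T=\T''\ .
\end{equation}
This is proved in the Appendix for all values of $\epsilon'$ and $\epsilon$.

\subsection{The T-matrix as a QRF transformation on arbitrary states}

Given $m_A,m_B>0$, take the realisation~\eqref{frame} and choose
\begin{equation}\label{sigma}
\sigma=m_A\,\ell\ ,\qquad \ell=\ln(1+\mu)\ .
\end{equation}
Equation~\eqref{M} then gives
\begin{equation}
M(-\sigma)=-m_B\ ,\qquad M(\sigma)=m_r\ .
\end{equation}
As explained in Section~\ref{sec:group}, the transformation of a particle of mass $m_B$ is the block of $\T$ that goes from $\Hs_{-\sigma}$ to $\Hs_\sigma$. Its output is a particle with the reduced mass. The opposite block is needed to close the group, and we give it no separate physical meaning.

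On $\Hs_\sigma$, the four exponents in~\eqref{Tmatrix} are
\begin{equation}\label{exponents}
\begin{aligned}
\theta\otimes\Sigma&=\frac\ell2\,D_A+\vartheta\sigma\ , &\qquad b\otimes P_0&=b\,(1+\mu)\,Q_B\ ,\\
\textstyle\sum_ja_j\otimes P_j&=P_{AB}\ , & \textstyle\sum_jv_j\otimes K_j&=\frac{K_{AB}}{1+\mu}\ .
\end{aligned}
\end{equation}
The constant $\vartheta$ contributes only a phase, and we set it to zero. Each exponent is then a multiple of a single QRF generator. By~\eqref{D7comm}, their commutators produce $D_B$, $T_{AB}$ and $Q_A$. Therefore, \emph{for $b\neq0$ the exponents of the T-matrix generate exactly $\mathcal D(7)$, for all masses and in every dimension.} This is the statement obtained in Ref.~\cite{BFGG} at first order and for $d=1$.

We can also identify the whole operator. By~\eqref{actions}, $e^{iK_{AB}/(1+\mu)}e^{-i\ell D_B}=e^{-i\ell D_B}U_K$. The block of $\T$ from $\Hs_{-\sigma}$ to $\Hs_\sigma$ is therefore
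\begin{equation}\label{S}
e^{ib\,p_B^2/2m_r}\;S\;U(R)\ ,\qquad\text{where}\qquad
S=e^{\frac i2\ell D_A}\;U_P\;e^{-i\ell D_B}\;U_K\ .
\end{equation}
The outer factors are an ordinary time translation and an ordinary rotation or reflection of $B$. The operator $S$ consists of the two QRF operators~\eqref{UPUK} and one dilation for each particle. Applying~\eqref{actions} to its four factors, we find
\begin{equation}\label{main}
\begin{aligned}
S^\dagger x_BS&=x_B-x_A\ , &\qquad S^\dagger\frac{p_B}{m_r}S&=\frac{p_B}{m_B}-\frac{p_A}{m_A}\ ,\\
S^\dagger x_AS&=\frac{x_A+\mu x_B}{\sqrt{1+\mu}}\ , & S^\dagger p_AS&=\frac{p_A+p_B}{\sqrt{1+\mu}}\ .
\end{aligned}
\end{equation}
The velocity operator on $\Hs_\sigma$ is $i[P_0,x_B]=p_B/m_r$, so the first line is~\eqref{goal}.

\emph{The quantum Galilei transformation replaces the position and velocity of $B$ by its position and velocity relative to $A$.} Since~\eqref{main} are operator identities, this holds for every joint state of $A$ and $B$, including mixed and entangled states. No semiclassical assumption enters.

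The transformation is essentially the only one with this property. If another unitary $\tilde S$ satisfies the first line of~\eqref{main}, then $\tilde SS^\dagger$ commutes with $x_B$ and $p_B$, and so acts on $A$ alone. The second line shows what $S$ does on $A$: it stores the centre of mass there, rescaled by $\sqrt{1+\mu}$. Equation~\eqref{main} also gives
\begin{equation}
S\Big(\frac{p_A^2}{2m_A}+\frac{p_B^2}{2m_B}\Big)S^\dagger=\frac{p_A^2}{2m_A}+\frac{p_B^2}{2m_r}\ ,
\end{equation}
so free dynamics is mapped to free dynamics.

\subsection{Several particles}

Let $\T_1,\dots,\T_n$ be T-matrices with the same parameters, acting on particles $B_1,\dots,B_n$. The product $\T_n\cdots\T_1$ again obeys~\eqref{composition}, because $\T'_j$ commutes with $\T_k$ for $j\neq k$. It is the tensor product of the $n$ representations. For $n\geq2$ no unitary can produce all positions and velocities relative to $A$, since those of different particles fail to commute (see, for instance, Ref.~\cite{Mattei}). The tensor product produces Jacobi coordinates instead.

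To see this, let the particles have masses $m_k$ and define
\begin{equation}
\rho_k^2=\frac{m_A+m_1+\dots+m_k}{m_A}\ ,\qquad \rho_0=1\ ,\qquad
\tau_k=e^{-z\sigma_k/2}=\frac{\rho_{k-1}}{\rho_k}\ .
\end{equation}
Take $y_k=x_k/\rho_{k-1}$ as the position of $B_k$, both before and after the transformation. Let $c_k$ be the centre of mass of $A,B_1,\dots,B_k$, with $c_0=x_A$. By~\eqref{main}, the block $S_k$ is the point transformation
\begin{equation}
(x_A,x_k)\longmapsto\big(\tau_kx_A+(\tau_k^{-1}-\tau_k)\,x_k\,,\ x_k-x_A\big)\ .
\end{equation}
Suppose that the coordinate of $A$ equals $\rho_{k-1}c_{k-1}$ after $k-1$ steps. After the next step it equals $\rho_k[\tau_k^2c_{k-1}+(1-\tau_k^2)y_k]=\rho_kc_k$. By induction, $S_n\cdots S_1$ sends
\begin{equation}
y_k\longmapsto y_k-c_{k-1}\ ,\qquad k=1,\dots,n\ .
\end{equation}
Moreover, $\sum_k\sigma_k=m_A\ln(1+\sum_km_k/m_A)$, which is~\eqref{sigma} for the total mass. The nonadditive mass law of the deformed Galilei algebra~\cite{KM} is in this way compatible with ordinary addition of the physical masses.

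\section{The $\alpha$-deformed T-matrix to all orders}\label{sec:alpha}

We now examine whether the quantum group of Ref.~\cite{BFGG} can give the same result when it is not truncated. In this Section $d=1$. The T-matrix of that paper is $G_\alpha=e^{iX_\theta}e^{iX_b}e^{iX_a}e^{iX_v}$, with
\begin{equation}\label{Xs}
\begin{aligned}
X_\theta&=\tfrac12\phi\,m_B\sym(e^{\alpha p_A}q_A)\,e^{-\alpha p_B/2}\ , &\quad X_b&=\delta\,E(p_B)\ ,\\
X_v&=\phi\,e^{\alpha p_A}\big[\,tp_B-m_B\sym(e^{\alpha p_B/2}q_B)\big]\ , & X_a&=(q_A+\gamma)\,p_B\ .
\end{aligned}
\end{equation}
Here $[q_I,p_I]=i$, the parameters $\gamma,\delta,t$ are real, $E$ is a smooth real function, and $\alpha\phi=1/m_A$.

\subsection{Closed form}

We work in the momentum representation, where each exponent is a symmetric differential operator $X$ of order at most one on $C_c^\infty(\mathbb R^2)$. By $e^{iX}\psi$ we mean the value at $s=1$ of the solution of $\partial_s\psi_s=iX\psi_s$, $\psi_0=\psi$, whenever a solution exists in $C_c^\infty$. It is unique because $X$ is symmetric. For $X=\sym(f(p)q)$ it is obtained by transporting $\psi$, as a half-density, along the flow $\dot p=f(p)$.

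The parameters $\gamma$, $\delta$ and $t$ only multiply $G_\alpha$ on the left and right by phases depending on $p_B$. For $\gamma$ and $\delta$ this holds because $p_B$ commutes with $X_\theta$, $X_b$ and $X_a$. For $t$ we use in addition $X_v=e^{iF(p_B)}X_v|_{t=0}\,e^{-iF(p_B)}$, with $F'(p)=-tp\,e^{-\alpha p/2}/m_B$. We may therefore set all three to zero.

Introduce the positive coordinates
\begin{equation}
u=\tfrac\mu2\,e^{\alpha p_A}\ ,\qquad w=e^{-\alpha p_B/2}\ .
\end{equation}
The flows of $X_v$, $X_a$ and $X_\theta$ are, respectively, $\dot w=u$, $\dot u=-2u\ln w$ and $\dot u=u^2w$, with the other coordinate fixed. Following each for unit time gives
\begin{equation}\label{flow}
(u,w)\ \mapsto\ (u,u+w)\ \mapsto\ \Big(\frac{u}{(u+w)^2},\,u+w\Big)\ \mapsto\ \Big(\frac{u}{w(u+w)},\,u+w\Big)=:(u',w')\ .
\end{equation}
The last flow exists for unit time only if the product of its initial coordinates is less than one. Here that product is $u/(u+w)$, so the condition always holds.

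The composite is a diffeomorphism of the positive quadrant, with inverse $1/w=u'+1/w'$, $u=w'-w$. (Birational maps of this kind are familiar from bicrossed products~\cite{VV}.) In terms of momenta it is the map $\Phi_\alpha$ given by
\begin{equation}\label{Phi}
p_B'=-\frac2\alpha\ln\Big(e^{-\alpha p_B/2}+\frac\mu2\,e^{\alpha p_A}\Big)\ ,\qquad
p_A'=p_A+\frac{p_B+p_B'}{2}\ .
\end{equation}
Its Jacobian is $\partial p_B'/\partial p_B-\frac12\,\partial p_B'/\partial p_A=w/w'+u/w'=1$. Hence \emph{the all-order T-matrix is the unitary operator $G_\alpha\psi=\psi\circ\Phi_\alpha^{-1}$.}

\subsection{Obstruction to relative observables}

Let $W$ be a unitary operator on the two-particle space. We say that a unitary $Y$ on $B$ \emph{splits} under $W$ if
\begin{equation}\label{split}
W^\dagger(1\otimes Y)\,W=Y_A\otimes Y_B
\end{equation}
for some unitaries $Y_A$ and $Y_B$. If $W$ turns an observable $O$ of $B$ into a difference $O_B-O_A$ of single-particle observables, then every $e^{isO}$ splits. Under a linear canonical transformation all Weyl operators of $B$ split. This covers $U_P$, $U_K$, $S$ and every other element of the group generated by $\mathcal D(7)$.

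The situation for $G_\alpha$ is different. \emph{For every $\alpha\neq0$, any two unitaries that split under $G_\alpha$ commute with each other.}

To prove this, suppose that~\eqref{split} holds with $W=G_\alpha$. Since $1\otimes Y$ commutes with $u^{-1}\otimes1$, the operator $Y_A\otimes Y_B$ commutes with
\begin{equation}
G_\alpha^\dagger\,(u^{-1}\otimes1)\,G_\alpha=1\otimes w+u^{-1}\otimes w^2\ ,
\end{equation}
where we used~\eqref{flow}. This is a positive multiplication operator. Evaluating its quadratic form on a product of unit vectors $\chi\otimes\psi$, we get an equality in $(0,\infty]$:
\begin{equation}\label{forms}
\langle w\rangle_\psi+\langle u^{-1}\rangle_\chi\,\langle w^2\rangle_\psi
=\langle w\rangle_{Y_B\psi}+\langle u^{-1}\rangle_{Y_A\chi}\,\langle w^2\rangle_{Y_B\psi}\ .
\end{equation}
Take the infimum over $\chi$. The numbers $\langle u^{-1}\rangle_\chi$ are positive and have infimum zero. The left side therefore gives $\langle w\rangle_\psi$ if $\psi$ is in the domain of $w$, and $\infty$ otherwise. The right side gives the same expression for $Y_B\psi$.

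It follows that $Y_B$ maps the domain of $w$ onto itself and preserves $\langle w\rangle$ there. By polarisation, $Y_B^\dagger wY_B=w$. Equation~\eqref{forms} now gives $\langle u^{-1}\rangle_\chi=\langle u^{-1}\rangle_{Y_A\chi}$ for all $\chi$, so $Y_A$ commutes with $u$. Since $u$ and $w$ are injective functions of $p_A$ and $p_B$, both $Y_A$ and $Y_B$ are multiplication operators. Any two operators of the form~\eqref{split} therefore commute, as claimed.

The existence of two noncommuting unitaries that split is unaffected when $W$ is multiplied on either side by single-particle unitaries. Thus no redefinition of the variables of $A$ and of $B$, linear or not, turns $G_\alpha$ into an element of the group generated by $\mathcal D(7)$. The operator $G_\alpha$ does produce one relative quantity, $w'=w+u$, which is a relative velocity up to an affine change of scale. It cannot also produce a conjugate relative position.

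The conjecture of Ref.~\cite{BFGG} does not specify what a QRF transformation on general states has to do. If such a transformation must produce a relative position and a relative velocity as differences of single-particle observables, the conjecture fails for $G_\alpha$, and Section~\ref{sec:exact} proves it for $\mathcal O_z$. Our argument does not exclude an interpretation of $G_\alpha$ based on some other notion of relative position.

\subsection{The limit $\alpha\to0$ at fixed masses}

The closed form also explains why a first-order correspondence was found. Let $\alpha\to0$ with $m_A$ and $m_B$ fixed, and put
\begin{equation}
\tau=\frac{1}{1+\mu/2}\ ,\qquad \lambda=1+\frac\mu4\ ,\qquad k_\alpha=-\frac2\alpha\ln\tau\ .
\end{equation}
From~\eqref{Phi} we have, pointwise,
\begin{equation}\label{limit}
p_A'+\tfrac12k_\alpha\ \longrightarrow\ \tau\,(p_A+\lambda p_B)\ ,\qquad
p_B'+k_\alpha\ \longrightarrow\ \tau\,(p_B-\mu p_A)\ .
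\end{equation}
The shifted maps and their limit preserve area. The pull-backs of a continuous compactly supported function thus converge pointwise with constant $L^2$ norm, and hence converge in $L^2$. By density the pull-back operators converge strongly. Since the limit is unitary, so do their adjoints. Therefore $G_\alpha$, followed by the constant momentum shifts in~\eqref{limit}, converges strongly to a linear point transformation.

Now consider $S$ at the mass ratio $\mu_*=\lambda\mu$, for which $1+\mu_*=\tau^{-2}$. By~\eqref{main} it sends the momenta $(p_A,\lambda p_B)$ to $\big(\tau(p_A+\lambda p_B),\ \lambda\tau^2(p_B-\mu p_A)\big)$. Comparing with~\eqref{limit}, we see that \emph{the limit of $G_\alpha$ is $S$ at the mass ratio $\mu+\mu^2/4$, up to a dilation of $B$ before and after.} The two mass ratios agree at first order in $1/m_A$.

\section{Concluding remarks and open questions}\label{sec:end}

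The position and velocity of a quantum particle are exact coordinates on a quantum Galilei group, provided that the group includes time reversal. For isotropic Poisson--Lie structures with commuting time and orientation this enlargement is necessary. If no time scale is introduced, the structure is then fixed by one constant, the inverse mass of the frame. The T-matrix is the transformation to relative position and velocity, and it is valid for all states in any dimension, including (2+1) and (3+1).

Some limitations remain. As in Ref.~\cite{BFGG}, the deformation parameter is tied to the mass of the frame, so~\eqref{composition} composes frames of equal mass only. The product of two elements with $\epsilon=-1$ has $\epsilon=+1$. For $b=0$ and $R'=1$ its parameters are the commuting operators $x_{A'}+x_A$ and $v_{A'}-v_A$, which recalls the two-particle ideal frames of Ref.~\cite{CRO}. We do not know a single structure that composes frames of different masses. Bi-Galois objects~\cite{Schauenburg}, of which the $\epsilon=-1$ part of $\mathcal O_z$ is reminiscent, may be the appropriate language.

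Time and orientation are classical here by assumption, and quantum clocks or gyroscopes would require dropping condition~(i). Finally, the quantum Poincar\'e group of Ref.~\cite{BFG} contracts to the $\alpha$-deformation, so its nonrelativistic limit is subject to Section~\ref{sec:alpha}. Whether $\mathcal O_z$ has a relativistic counterpart with an equally direct interpretation is open.

\appendix
\section{The Hopf algebra and the composition law of the T-matrix}

\paragraph{Hopf algebra axioms.}
Write $h=iz/2$. For a fixed value of $\epsilon$, the relations~\eqref{intro} define a Lie bracket on the span of $\theta,a_i,v_i$ and $1$. The only nontrivial Jacobi identity involves $(a_i,v_j,\theta)$, and it reduces to $(1+\epsilon)(1-\epsilon)=0$. The basis of ordered monomials then follows from the Poincar\'e--Birkhoff--Witt theorem.

The elements $b''$, $R''$ and $\epsilon''$ in~\eqref{law} are central and obey their defining relations. For the other generators, $[v_i'',v_j'']=0$ and
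\begin{equation}\label{hom}
\begin{aligned}
{}[a_i'',a_j'']&=\epsilon'b\,\big([a_i',v_j']+[v_i',a_j']\big)=0\ ,\\
[a_i'',v_j'']&=h\,\delta_{ij}\big[(1-\epsilon')+\epsilon'(1-\epsilon)\big]=h\,(1-\epsilon'')\,\delta_{ij}\ ,\\
[v'',\theta'']&=h\big[\epsilon'v'+\epsilon R'v-\epsilon'(1-\epsilon)v'\big]=h\,\epsilon''v''\ ,\\
[a'',\theta'']&=h\big[a'+(1-\epsilon')(R'a+\epsilon'v'b)+\epsilon'R'a+v'b\big]=h\,a''\ .
\end{aligned}
\end{equation}
So the coproduct is a $*$-homomorphism. The same lines, with $h$ replaced by $z/2$, show that $\Pi_{z,0}$ is multiplicative. The $\beta$ term adds $\beta(v'+\epsilon'R'v)=\beta v''$ to $\{a'',\theta''\}$, and it cancels in the Jacobi identity for $(a_i,a_j,\theta)$. Hence $\Pi_{z,\beta}$ is Poisson--Lie.

In~\eqref{law}, the only generators multiplied within one tensor factor are $v'$, $R'$ and $\epsilon'$, which commute. Coassociativity on generators is therefore the same identity as associativity in $G$. The counit is evaluation at the identity element, which respects~\eqref{intro} because $\epsilon=1$ there. With $y=a-bv$, the antipode is
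\begin{equation}
\begin{gathered}
\mathsf s(\epsilon)=\epsilon\ ,\qquad \mathsf s(R)=R^T\ ,\qquad \mathsf s(b)=-\epsilon b\ ,\qquad
\mathsf s(v)=-\epsilon R^Tv\ ,\qquad \mathsf s(a)=-R^Ty\ ,\\
\mathsf s(\theta)=\epsilon\,\big(-\theta+v\cdot a-\tfrac12bv^2\big)\ .
\end{gathered}
\end{equation}
It extends to an antihomomorphism, because
\begin{equation}
[y_i,y_j]=0\ ,\qquad [y_i,v_j]=h(1-\epsilon)\delta_{ij}\ ,\qquad
[\mathsf s(\theta),y]=h\,y\ ,\qquad [\mathsf s(\theta),v]=h\,\epsilon\,v\ .
\end{equation}
The two antipode identities for $\theta$ read
\begin{equation}
\mathsf s(\theta)+\epsilon\theta-\epsilon\,v\cdot a+\tfrac12\epsilon\,bv^2=0\ ,\qquad
\theta+\epsilon\,\mathsf s(\theta)-v\cdot y-\tfrac12bv^2=0\ ,
\end{equation}
and both hold. For the other generators no ordering question arises, and the identities are the classical ones.

\paragraph{Composition of realisations.}
Take two realisations. Replacing $(a,v)$ by $(R'a,R'v)$ gives again a realisation, and conjugation by $U(R')$ makes the same replacement in the exponentials of~\eqref{Tmatrix}. Since $U(R')$ commutes with $\Sigma$, $P_0$ and $\Theta$, it suffices to treat $R=R'=1$.

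The operators $a''$ and $v''$ are real linear combinations of $a',v',a,v$. They are thus defined as self-adjoint operators by the Weyl relations, and they obey the required Weyl relations by~\eqref{hom}. To define $\theta''$, write
\begin{equation}
\theta''=\theta_0+Z\ ,\qquad \theta_0=\theta'+\epsilon'\theta\ ,\qquad Z=v'\cdot a+\tfrac12\epsilon'b\,v'^2\ .
\end{equation}
Here $Z$ is a real function of the commuting self-adjoint operators $v'$ and $a$. By~\eqref{integrated}, $e^{-is\theta_0}Ze^{is\theta_0}=e^{-\epsilon'zs}Z$. Consequently
\begin{equation}\label{thetaexp}
e^{is\theta''}:=e^{-i\epsilon'Z/z}\,e^{is\theta_0}\,e^{i\epsilon'Z/z}=e^{is\theta_0}\,e^{i\epsilon'M(\epsilon's)Z}
\end{equation}
is a strongly continuous unitary group whose generator extends $\theta_0+Z$. Conjugation by this group acts on the Weyl operators of $(a',v',a,v)$ through a one-parameter group of linear maps. The generator of the latter is given on $a''$ and $v''$ by the last two lines of~\eqref{hom}. Hence~\eqref{integrated} holds for the doubly primed operators.

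\paragraph{Proof of Eq.~\eqref{composition}.}
We compute the block of $\T'\T$ with values in $\Hs_\sigma$, where $\sigma$ may have either sign. Write $M=M(\sigma)$ and $\Theta_\epsilon=\Theta^{(1-\epsilon)/2}$, and omit tensor signs. For any bounded function $F$, the Weyl relations give
\begin{equation}\label{boost}
e^{iv'\cdot K}F(P)=F(P+Mv')\,e^{iv'\cdot K}\ .
\end{equation}

Let first $\epsilon'=+1$. Then $a'$, $v'$, $a$ and $P$ all commute, and~\eqref{boost} yields
\begin{equation}
e^{iv'\cdot K}e^{ibP_0}e^{ia\cdot P}=e^{iMZ}\,e^{ibP_0}\,e^{i(a+bv')\cdot P}\,e^{iv'\cdot K}\ .
\end{equation}
The factor $e^{i\sigma\theta}$ commutes with $\T'$. Hence
\begin{equation}
\T'\T=e^{i\sigma\theta_0}e^{iMZ}\;e^{i(b'+b)P_0}\;e^{i(a'+a+bv')\cdot P}\;e^{i(v'+v)\cdot K}\;\Theta_\epsilon\ ,
\end{equation}
which equals $\T''$ by~\eqref{thetaexp}.

Now let $\epsilon'=-1$, and put $q=e^{z\sigma}$. From~\eqref{M},
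\begin{equation}\label{qM}
M(-\sigma)=-qM\ ,\qquad q^{-1}+zM=1\ .
\end{equation}
By~\eqref{gens} and~\eqref{Theta}, conjugation by $\Theta$ carries the operators $(\Sigma,P_0,P,K)$ of $\Hs_{-\sigma}$ to $(-\sigma,-qP_0,qP,-K)$ on $\Hs_\sigma$. Set $f(P)=a\cdot P-bP^2/2M$. Moving $\Theta$ to the right and using~\eqref{boost}, we obtain
\begin{equation}
\T'\T=e^{i\sigma\theta_0}\,e^{ib'P_0}\,e^{ia'\cdot P}\,e^{iqf(P+Mv')}\,e^{i(v'-v)\cdot K}\,\Theta_{-\epsilon}\ .
\end{equation}
In this case $[a_i',v_j']=iz\delta_{ij}$, so $e^{ia'\cdot P}v'e^{-ia'\cdot P}=v'-zP$. By~\eqref{qM}, moving $e^{ia'\cdot P}$ one place to the right replaces $P+Mv'$ by $q^{-1}P+Mv'$. The new exponent is
\begin{equation}
q\,f(q^{-1}P+Mv')=qMZ-q^{-1}bP_0+(a-bv')\cdot P\ ,
\end{equation}
a sum of commuting terms. A last use of the Weyl relations gives
\begin{equation}
e^{i(a-bv')\cdot P}\,e^{ia'\cdot P}=e^{-izMbP_0}\,e^{i(a'+a-bv')\cdot P}\ .
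\end{equation}
The total coefficient of $P_0$ is $b'-(q^{-1}+zM)\,b=b'-b$. Therefore
\begin{equation}
\T'\T=e^{i\sigma\theta_0}e^{iqMZ}\;e^{i(b'-b)P_0}\;e^{i(a'+a-bv')\cdot P}\;e^{i(v'-v)\cdot K}\;\Theta_{-\epsilon}\ .
\end{equation}
Since $qM=-M(-\sigma)$, the first two factors equal $e^{i\sigma\theta''}$ by~\eqref{thetaexp}. The remaining parameters are those of~\eqref{law} for $\epsilon'=-1$, so $\T'\T=\T''$.

\end{document}
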